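\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ENE}{E_{\mathrm{NE}}}
\newcommand{\SNE}{S_{\mathrm{NE}}}
\newcommand{\learners}{\mathcal{L}}
\newcommand{\menu}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\round}{round}

\title{Joint Non-manipulability by Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

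\begin{abstract}
We give a short proof of the main theorem of Collina, Fullerton, Liu, and Weinberg. It states that $n-1$ learners who face an optimizer in a repeated game, and who share no randomness, can have no swap regret and be jointly non-manipulable, with asymptotic menu equal to the convex hull of the Nash responses. The original proof wraps an approachability algorithm in a three-phase signaling protocol. We make three contributions.
\begin{itemize}
\item We replace that protocol by one threshold and an explicit tie-breaking rule inside the approachability algorithm. No codebook, approximate equilibria, phases, or restarts are needed.
\item We use the same threshold argument to protect each learner against defection by the others, without an external bandit algorithm.
\item We obtain polynomial rates. Expected swap regret is $O(T^{6/7})$ in every fixed game, where the previously stated bound was $O(T/\log T)$.
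\end{itemize}
\end{abstract}

\section{Introduction}

Suppose that several advertisers hand their bidding to learning algorithms, on a platform that can watch these algorithms and change its rules from day to day. Each advertiser wants low regret. The advertisers would also like the platform to gain nothing by steering their algorithms, so that one fixed policy serves it as well as any dynamic one. They do not know the platform's objective, and they cannot correlate their coin flips.

\citet{CFLW}, henceforth CFLW, call the second property \emph{joint non-manipulability} and prove that both properties can be had in every finite game. Their main theorem (Theorem~3.3) constructs learners whose \emph{menu}, the set of average outcomes that the optimizer can induce, converges to the convex hull $\SNE$ of the Nash responses. The construction has two tasks. No dynamic optimizer should be able to leave $\SNE$, and a static optimizer should be able to reach each Nash response.

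CFLW handle the first task with a short approachability argument. The second, which they call menu completion, takes most of the work. They list the approximate equilibria on a grid, show by compactness that these are close to exact ones, and greedily assign each a codeword. The learners read a codeword, commit to it while running a statistical test, and start a fresh approachability run if the test fails. Containment and regret are then proved again across these three phases. We ask whether the approachability algorithm can do the second task itself.

It can. The algorithm keeps a discrepancy vector $U$ and plays an equilibrium of an auxiliary game in which the optimizer's utility is $U$. When $U=0$ that optimizer is indifferent, so \emph{every} Nash response is an equilibrium. We treat $U$ as zero whenever it is small. The approachability argument survives no matter how the resulting ties are broken (Lemma~\ref{lem:containment}). The tie-breaking rule therefore need not respond sensibly to the optimizer at all, and we let it cycle rapidly through a list of Nash responses as the observed frequency of one action varies. A static optimizer then selects any entry by a small change in its mixed action (Lemma~\ref{lem:static}). These two lemmas give the main theorem (Theorem~\ref{thm:main}). A second use of the threshold gives the version that tolerates defecting learners (Theorem~\ref{thm:unified}).

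\subsection{Context \& Related Work}

\paragraph{Non-manipulability and menus.} The study of optimizers who exploit no-regret learners goes back to \citet{BMSW}, and \citet{DSS} show that no swap regret protects a single learner. Menus are due to \citet{ACS}. Their Lemma~3.5, that a closed convex superset of a menu is again a menu, is the single-learner ancestor of menu completion.

\paragraph{Multiple learners.} The proof of CFLW is the only earlier one that we know. We take from it the target set, the auxiliary game, the reduction of non-manipulability to two geometric conditions, and the idea that a static optimizer can signal through the frequency of one action. For defection we also follow CFLW in having each learner simulate the public algorithm and explore. We prove all that we use from their paper. What is new here is completing the menu by tie-breaking, the periodic rule that does so, and the treatment of both theorems by one lemma. Their hardness theorem and their characterization of jointly approachable sets are separate results that we do not revisit.

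\paragraph{Approachability.} Tracking a sequence of target points is the method of \citet{BS}, which \citet{AFFLS} apply to swap regret and non-manipulability for one learner. The freedom to act arbitrarily inside the target set is already in \citet{Blackwell}, and Lemma~\ref{lem:threshold} is his argument with a ball as the target. Following a naive rule while it is safe is a familiar design in online learning; see, for example, \citet{dRvEGK}. Appendix~\ref{app:defection} uses the stationary-distribution rule for internal regret \citep{FV,HM00} with importance-weighted payoffs \citep{HM01,ACFS}.

\paragraph{Key Takeaways.} Menu completion can be done by tie-breaking, and it then needs no separate safety analysis. Like that of CFLW, our construction knows the horizon and is not claimed to be efficient. One difference is that our list consists of exact equilibria fixed in advance, whereas theirs can be produced by grid search. We have not optimized exponents.

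\section{Preliminaries}

\paragraph{Game and repeated-play model.}
We use the model of CFLW. Player $0$ is the optimizer and $\learners=\{1,\ldots,n-1\}$ is the set of learners, where $n\ge2$. Player $i$ has a finite action set $A_i$ and a utility $u_i:A\to[-1,1]$, where $A=\prod_{i=0}^{n-1}A_i$. The learners know the horizon $T$ and all utilities except $u_0$.

In round $t$ the learners choose mixed actions. The optimizer sees these and picks $c^{(t)}\in A_0$ according to a policy $\pi$, which may be adaptive and randomized. The learners then sample independently and observe $c^{(t)}$. We write $a^{(t)}\in A$ for the realized profile, and $a_{-i}$ for all coordinates of $a$ other than $i$, including the optimizer's. The \emph{static} policy $z^{\otimes T}$ draws each $c^{(t)}$ independently from $z\in\Delta(A_0)$.

As CFLW do for menu completion, we assume $|A_0|\ge2$.\footnote{If $|A_0|=1$, non-manipulability is trivial and our regret proofs apply unchanged. The menu is then a single point, so it cannot equal $\SNE$ when the learners have several equilibria.} All norms and distances are Euclidean, including those of matrices, and $e_a$ is the point mass at $a$. Two distributions are at distance at most $\sqrt2$, and $\|v\otimes q\|\le\|v\|$ when $q$ is a distribution. Constants in $O(\cdot)$ depend only on $n$ and $|A|$.

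\paragraph{Statistics of repeated play.}
The theorem involves four notions.

\begin{definition}[Swap Regret]
The swap regret of learner $i$ is
\[
R_i^{\sw}(T):=\max_{\phi:A_i\to A_i}\sum_{t=1}^T\Bigl[u_i\bigl(\phi(a_i^{(t)}),a_{-i}^{(t)}\bigr)-u_i\bigl(a^{(t)}\bigr)\Bigr].
\]
She has \emph{no swap regret} if $\E[R_i^{\sw}(T)]=o(T)$ uniformly over the opponents' policies.
\end{definition}

\begin{definition}[Learner Menu]
Fix the learners' algorithms and let $\varphi_T(\pi):=\E\bigl[\frac1T\sum_te_{a^{(t)}}\bigr]$. The menu $\menu_T$ is the closure of the set of all $\varphi_T(\pi)$. The \emph{asymptotic menu} is the Hausdorff limit of $\menu_T$.
\end{definition}

The menu is convex, since the optimizer may randomize between policies. When the learners' joint mixed action $q^{(t)}$ depends only on $c^{(1)},\ldots,c^{(t-1)}$, it is the convex hull of the points $\frac1T\sum_te_{c^{(t)}}\otimes q^{(t)}$ over all optimizer sequences. Thus this definition covers both of those used by CFLW.

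\begin{definition}[Nash Response Target]
A \emph{Nash response} is a product $y\otimes q$, where $y\in\Delta(A_0)$ and $q=\bigotimes_{i\in\learners}x_i$ is a Nash equilibrium among the learners when the optimizer plays $y$. Let $\ENE$ be the set of Nash responses, and let $\SNE:=\conv\ENE$. Both sets are compact.
\end{definition}

\begin{definition}[Non-manipulability]
The learners are \emph{jointly non-manipulable} if, for every $u_0$, the \emph{manipulation gap}
\[
\sup_\pi\,\langle u_0,\varphi_T(\pi)\rangle-\sup_{z\in\Delta(A_0)}\langle u_0,\varphi_T(z^{\otimes T})\rangle
\]
tends to zero as $T\to\infty$.
\end{definition}

\paragraph{Tools.}
The main theorem uses two outside facts. First, every finite game has a mixed equilibrium \citep{Nash}. Second, a martingale $(M_t)$ in Euclidean space with $M_0=0$ and increments of norm at most $B$ satisfies
\begin{equation}\label{eq:martingale}
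\E\|M_T\|\le B\sqrt T,
\qquad
\Pr\Bigl[\max_{t\le T}\|M_t\|\ge r\Bigr]\le\frac{B^2T}{r^2}\quad(r>0).
\end{equation}
These follow from $\E\|M_T\|^2\le B^2T$ and the Kolmogorov--Doob inequality for the submartingale $\|M_t\|^2$ \citep{Doob}.

\section{Jointly Non-Manipulable Algorithms from Tie-Breaking}
\label{sec:algorithm}

In this section all learners follow the prescribed algorithm. We begin with the two conditions to be checked, in a quantitative variant of CFLW's menu criterion.

\begin{lemma}\label{lem:criterion}
Suppose that
\begin{enumerate}
\item $\dist(\varphi_T(\pi),\SNE)\le\alpha$ for every policy $\pi$, and
\item for every $s\in\ENE$ there is $z\in\Delta(A_0)$ with $\|\varphi_T(z^{\otimes T})-s\|\le\alpha$.
\end{enumerate}
Then $\menu_T$ is within Hausdorff distance $\alpha$ of $\SNE$, and the manipulation gap is at most $2\alpha\sqrt{|A|}$.
\end{lemma}

\begin{proof}
Every point of $\menu_T$ is within $\alpha$ of $\SNE$. Every point of $\ENE$ is within $\alpha$ of the convex set $\menu_T$, and hence so is every point of $\SNE$. For the gap, let $s\in\ENE$ maximize $\langle u_0,\cdot\rangle$ over $\SNE$. Every policy earns at most $\langle u_0,s\rangle+\alpha\|u_0\|$, some static policy earns at least $\langle u_0,s\rangle-\alpha\|u_0\|$, and $\|u_0\|\le\sqrt{|A|}$.
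\end{proof}

\paragraph{Tie-breaking rule.}
Let $N:=\lfloor T^{1/7}\rfloor$. Fix a list $\sigma_0,\ldots,\sigma_{N-1}\in\ENE$, with repetitions allowed, such that every point of $\ENE$ is within $O(N^{-1/|A|})$ of an entry. To obtain one, cut $[0,1]^A$ into $\lfloor N^{1/|A|}\rfloor^{|A|}$ equal cubes and take a Nash response from each cube that contains one.

Fix $c_\star\in A_0$, and let $\theta^{(t)}$ be its frequency in the first $t-1$ rounds, with $\theta^{(1)}=0$. The \emph{default} in round $t$ is the entry with index
\[
j^{(t)}:=\round\bigl(N^2\theta^{(t)}\bigr)\bmod N,
\]
where $\round$ gives the nearest integer, with halves rounded up. Up to rounding, this is the second base-$N$ digit of the frequency.

\paragraph{Approachability algorithm.}
For $U\in\R^A$, let $\widetilde G(U)$ be the game with the optimizer's utility replaced by $U$. If $s=y\otimes q$ is a Nash equilibrium of $\widetilde G(U)$, the best-response conditions of the learners and of the optimizer say, respectively, that
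\begin{equation}\label{eq:auxiliary}
s\in\ENE
\qquad\text{and}\qquad
\langle U,\,e_c\otimes q-s\rangle\le0\quad\text{for all }c\in A_0.
\end{equation}
Fix one equilibrium for each $U$ in advance.

\begin{algorithm}[ht]
\caption{Approachability with a threshold and tie-breaking}
\label{alg:main}
\DontPrintSemicolon
$U^{(0)}\leftarrow0$\;
\For{$t=1,\ldots,T$}{
  \eIf{$\|U^{(t-1)}\|\le9T/N$}{
    $s^{(t)}\leftarrow\sigma_{j^{(t)}}$\;
  }{
    $s^{(t)}\leftarrow$ the chosen equilibrium of $\widetilde G(U^{(t-1)})$\;
  }
  Write $s^{(t)}=y^{(t)}\otimes q^{(t)}$. Learner $i$ plays her factor $x_i^{(t)}$ of $q^{(t)}$\;
  Observe $c^{(t)}$ and set $k^{(t)}\leftarrow e_{c^{(t)}}\otimes q^{(t)}$\;
  $U^{(t)}\leftarrow U^{(t-1)}+k^{(t)}-s^{(t)}$\;
}
\end{algorithm}

Algorithm~\ref{alg:main} is a deterministic function of the optimizer's past actions, so each learner can run it alone. Without the first branch it is the base algorithm of CFLW. The first branch replaces a small $U$ by $0$ and selects among the equilibria of $\widetilde G(0)$, which are exactly the Nash responses. The next lemma shows that this costs no more than the threshold.

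\begin{lemma}\label{lem:threshold}
Let $H\ge0$ and $V_0=0$. Suppose that, for each $t\ge1$, the vectors $V_t$ and $g_t$ satisfy $\|V_t\|\le\|V_{t-1}+g_t\|$ and $\|g_t\|\le B$, and that $\langle V_{t-1},g_t\rangle\le0$ whenever $\|V_{t-1}\|>H$. Then $\|V_t\|\le H+B\sqrt t$ for all $t$.
\end{lemma}

\begin{proof}
If $\|V_{t-1}\|\le H$, then $\|V_t\|\le H+B$. Otherwise, by induction,
\[
\|V_t\|^2\le\|V_{t-1}\|^2+B^2\le\bigl(H+B\sqrt{t-1}\bigr)^2+B^2\le\bigl(H+B\sqrt t\bigr)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:containment}
For every sequence of optimizer actions and every $t\le T$,
\[
\dist\Bigl(\sum_{\tau\le t}k^{(\tau)},\;t\,\SNE\Bigr)\le\frac{11T}{N}.
\]
\end{lemma}

\begin{proof}
In both branches $s^{(\tau)}\in\ENE$, so the distance is at most $\|U^{(t)}\|$. By \eqref{eq:auxiliary}, Lemma~\ref{lem:threshold} applies with $V_t=U^{(t)}$ and $g_t=k^{(t)}-s^{(t)}$. It gives $\|U^{(t)}\|\le9T/N+\sqrt{2T}\le11T/N$.
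\end{proof}

\paragraph{Static attainability.}
It remains to see that a static optimizer can select an entry of the list and stay below the threshold. Write $\bar k_T:=\frac1T\sum_tk^{(t)}$.

\begin{lemma}\label{lem:static}
For every $j\in\{0,\ldots,N-1\}$ there is $z\in\Delta(A_0)$ such that $\E\|\bar k_T-\sigma_j\|\le24/N$ under the policy $z^{\otimes T}$.
\end{lemma}

\begin{proof}
Write $\sigma_j=y\otimes q$. Choose $\ell\in\{0,\ldots,N-1\}$ with $y(c_\star)\in[\ell/N,(\ell+1)/N]$. Since $|A_0|\ge2$, moving mass at most $1/N$ to or from $c_\star$ gives a distribution $z$ with
\[
z(c_\star)=\frac{\ell}{N}+\frac{j}{N^2},
\qquad
\|z-y\|\le\frac2N.
\]
Let $W_t:=\sum_{\tau\le t}(e_{c^{(\tau)}}-z)$. By \eqref{eq:martingale}, except with probability at most $8N^6/T\le8/N$,
\begin{equation}\label{eq:good}
\|W_t\|<\frac{T}{2N^3}\qquad\text{for all }t\le T.
\end{equation}
Assume \eqref{eq:good}. Whenever $t-1\ge T/N$,
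\[
\bigl|N^2\theta^{(t)}-(\ell N+j)\bigr|\le\frac{N^2\|W_{t-1}\|}{t-1}<\frac12.
\]
So the default is $\sigma_j$ in all but at most $\lceil T/N\rceil\le2T/N$ rounds.

We claim that every round uses the default. Round $1$ does, so suppose that rounds $1,\ldots,t$ do, and compare
\[
U^{(t)}=\sum_{\tau\le t}\bigl(e_{c^{(\tau)}}-y^{(\tau)}\bigr)\otimes q^{(\tau)}
\qquad\text{with}\qquad
\sum_{\tau\le t}\bigl(e_{c^{(\tau)}}-y\bigr)\otimes q=\bigl(W_t+t(z-y)\bigr)\otimes q.
\]
The sums differ in at most $2T/N$ terms, each by at most $2\sqrt2<3$. Hence
\[
\|U^{(t)}\|\le\frac{T}{2N^3}+\frac{2T}{N}+\frac{6T}{N}\le\frac{9T}{N},
\]
and the next round uses the default too.

Thus $s^{(t)}=\sigma_j$ in all but at most $2T/N$ rounds, and
\[
\|\bar k_T-\sigma_j\|\le\frac{\|U^{(T)}\|}{T}+\frac{2\sqrt2}{N}\le\frac{12}{N}.
\]
The failure of \eqref{eq:good} adds at most $8\sqrt2/N\le12/N$ to the expectation.
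\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
The learners of Algorithm~\ref{alg:main} have asymptotic menu exactly $\SNE$, are jointly non-manipulable, and have no swap regret. More precisely, the Hausdorff distance from $\menu_T$ to $\SNE$ and the manipulation gap are both $O(T^{-1/(7|A|)})$, and $\E[R_i^{\sw}(T)]=O(T^{6/7})$ for every learner and every optimizer policy.
\end{theorem}

\begin{proof}
Given the past and $c^{(t)}$, the profile $a^{(t)}$ has law $k^{(t)}$, so $\varphi_T(\pi)=\E[\bar k_T]$. Lemma~\ref{lem:containment} and the convexity of $\SNE$ give the first condition of Lemma~\ref{lem:criterion}. Lemma~\ref{lem:static} and the choice of the list give the second. Both hold with $\alpha=O(N^{-1/|A|})$.

The total gain from a swap is a linear function of $\sum_te_{a^{(t)}}$ with coefficients in $[-2,2]$. This function is nonpositive on $\ENE$, where every learner best responds, and hence on $T\SNE$. Therefore
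\[
R_i^{\sw}(T)\le2\sqrt{|A|}\,\dist\Bigl(\sum_te_{a^{(t)}},\,T\SNE\Bigr).
\]
By Lemma~\ref{lem:containment}, and by \eqref{eq:martingale} for the martingale $\sum_t(e_{a^{(t)}}-k^{(t)})$, the expected distance is at most $11T/N+\sqrt{2T}$.
\end{proof}

Appendix~\ref{app:defection} extends the theorem to learners who may defect.

\begin{thebibliography}{99}

\bibitem[Anagnostides et~al.(2026)]{AFFLS}
I.~Anagnostides, G.~Farina, M.~Fishelson, H.~Luo, and J.~Schneider.
Swap regret minimization through response-based approachability.
arXiv:2602.06264, 2026.

\bibitem[Arunachaleswaran et~al.(2024)]{ACS}
E.~R. Arunachaleswaran, N.~Collina, and J.~Schneider.
Pareto-optimal algorithms for learning in games.
In \emph{ACM Conference on Economics and Computation}, 2024. arXiv:2402.09549.

\bibitem[Auer et~al.(2002)]{ACFS}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire.
The nonstochastic multiarmed bandit problem.
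\emph{SIAM Journal on Computing}, 32(1):48--77, 2002.

\bibitem[Bernstein and Shimkin(2015)]{BS}
A.~Bernstein and N.~Shimkin.
Response-based approachability with applications to generalized no-regret problems.
\emph{Journal of Machine Learning Research}, 16:747--773, 2015.

\bibitem[Blackwell(1956)]{Blackwell}
D.~Blackwell.
An analog of the minimax theorem for vector payoffs.
\emph{Pacific Journal of Mathematics}, 6(1):1--8, 1956.

\bibitem[Blum and Mansour(2007)]{BM}
A.~Blum and Y.~Mansour.
From external to internal regret.
\emph{Journal of Machine Learning Research}, 8:1307--1324, 2007.

\bibitem[Braverman et~al.(2018)]{BMSW}
M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg.
Selling to a no-regret buyer.
In \emph{ACM Conference on Economics and Computation}, 2018.

\bibitem[Collina et~al.(2026)]{CFLW}
N.~Collina, E.~J. Fullerton, J.~Liu, and S.~M. Weinberg.
Non-manipulability and approachability beyond two-player games.
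arXiv:2611.33562, 2026.

\bibitem[de~Rooij et~al.(2014)]{dRvEGK}
S.~de~Rooij, T.~van Erven, P.~D. Gr\"unwald, and W.~M. Koolen.
Follow the leader if you can, hedge if you must.
\emph{Journal of Machine Learning Research}, 15:1281--1316, 2014.

\bibitem[Deng et~al.(2019)]{DSS}
Y.~Deng, J.~Schneider, and B.~Sivan.
Strategizing against no-regret learners.
In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[Doob(1953)]{Doob}
J.~L. Doob.
\emph{Stochastic Processes}. Wiley, 1953.

\bibitem[Foster and Vohra(1999)]{FV}
D.~P. Foster and R.~Vohra.
Regret in the on-line decision problem.
\emph{Games and Economic Behavior}, 29:7--35, 1999.

\bibitem[Hart and Mas-Colell(2000)]{HM00}
S.~Hart and A.~Mas-Colell.
A simple adaptive procedure leading to correlated equilibrium.
\emph{Econometrica}, 68(5):1127--1150, 2000.

\bibitem[Hart and Mas-Colell(2001)]{HM01}
S.~Hart and A.~Mas-Colell.
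A reinforcement procedure leading to correlated equilibrium.
In \emph{Economic Essays: A Festschrift for Werner Hildenbrand}, pages 181--200. Springer, 2001.

\bibitem[Nash(1951)]{Nash}
J.~Nash.
Non-cooperative games.
\emph{Annals of Mathematics}, 54(2):286--295, 1951.

\end{thebibliography}

\appendix

\section{Handling Learner Defection}
\label{app:defection}

The unified theorem of CFLW (their Appendix~A.11) adds that a learner keeps no swap regret whatever the other learners do. She observes only $c^{(t)}$, her own action, and her own realized utility. The others may behave arbitrarily, as long as they act without seeing her current sample. CFLW have her test the observed payoffs against predicted ones and switch permanently to the bandit algorithm of \citet{BM}, for which they derive a further bound on realized regret. We instead apply Lemma~\ref{lem:threshold} to her estimated regrets.

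\subsection{Protocol Description}

Each learner simulates Algorithm~\ref{alg:main} on the optimizer's actions. From now on, $x_i^{(t)}$ and $k^{(t)}$ denote the values in this simulation, whatever the learners actually play.

Write $X^+$ for the entrywise positive part of a matrix $X$. Say that $w\in\Delta(A_i)$ \emph{balances} a nonnegative matrix $P\in\R^{A_i\times A_i}$ if
\[
\sum_bw(b)P(b,b')=w(b')\sum_bP(b',b)\qquad\text{for all }b'\in A_i.
\]
Such a $w$ exists: for large $\lambda$, take a stationary distribution of the finite Markov chain that moves from $b$ to each $b'\ne b$ with probability $P(b,b')/\lambda$ and otherwise stays put.

Learner $i$ keeps a matrix $D_i^{(t)}\in\R^{A_i\times A_i}$, with $D_i^{(0)}=0$. In round $t$ she does the following.
\begin{enumerate}
\item If $\|(D_i^{(t-1)})^+\|\le16n|A|\,T/N$, she sets $w_i^{(t)}:=x_i^{(t)}$. Otherwise she \emph{overrides} the simulation and takes $w_i^{(t)}$ to balance $(D_i^{(t-1)})^+$.
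\item She samples her action from $p_i^{(t)}:=(1-\frac1N)\,w_i^{(t)}+\frac1N\operatorname{Unif}(A_i)$.
\item She sets $D_i^{(t)}:=D_i^{(t-1)}+g_i^{(t)}$, where
\[
g_i^{(t)}(b,b'):=w_i^{(t)}(b)\bigl[\widehat v_i^{(t)}(b')-\widehat v_i^{(t)}(b)\bigr],
\qquad
\widehat v_i^{(t)}(b):=\frac{u_i(a^{(t)})\,\mathbf 1\{a_i^{(t)}=b\}}{p_i^{(t)}(b)}.
\]
\end{enumerate}
Since $p_i^{(t)}(b)\ge1/(N|A_i|)$, we have $\|g_i^{(t)}\|=O(N)$.

\paragraph{What the matrix estimates.}
Define the linear map $\Gamma_i:\R^A\to\R^{A_i\times A_i}$ by
\[
\Gamma_i(\mu)(b,b'):=\sum_{a_{-i}}\mu(b,a_{-i})\bigl[u_i(b',a_{-i})-u_i(b,a_{-i})\bigr].
\]
The matrix $\Gamma_i(e_a)$ has at most one nonzero row, with entries in $[-2,2]$. Hence $\|\Gamma_i(\mu)\|\le2\sqrt{|A_i|}\sum_a|\mu(a)|\le2|A|\,\|\mu\|$. Also $\Gamma_i$ is entrywise nonpositive on $\SNE$, since a Nash response puts weight only on best responses of learner $i$. Therefore
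\begin{equation}\label{eq:gamma}
\|\Gamma_i(\mu)^+\|\le2|A|\,\dist(\mu,t\,\SNE)\qquad\text{for all }\mu\in\R^A\text{ and }t\ge0.
\end{equation}

Suppose that learner $i$ follows the protocol. Let $\F_t$ record the past, the current mixed actions, and $c^{(t)}$, and let $\mu^{(t)}$ be the law of $a^{(t)}$ given $\F_t$. Nobody sees her current sample, so $\mu^{(t)}=p_i^{(t)}\otimes\mu_{-i}^{(t)}$. Put $\nu_i^{(t)}:=w_i^{(t)}\otimes\mu_{-i}^{(t)}$. Then $\E[\widehat v_i^{(t)}(b)\mid\F_t]$ is the expected utility of $b$ against $\mu_{-i}^{(t)}$, and so $\E[g_i^{(t)}\mid\F_t]=\Gamma_i(\nu_i^{(t)})$. Thus
\begin{equation}\label{eq:decomposition}
D_i^{(t)}=\Gamma_i\Bigl(\sum_{\tau\le t}\nu_i^{(\tau)}\Bigr)+M_i^{(t)},
\end{equation}
where $M_i$ is a martingale that starts at $0$ and has increments of norm $O(N)$. We will also use $\|(X+Y)^+\|\le\|X^++Y\|$, which holds because $X+Y\le X^++Y$ entrywise.

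\subsection{Regret Under Defection}

\begin{lemma}\label{lem:regret}
A learner $i$ who follows the protocol has $\E[R_i^{\sw}(T)]=O(T/N)$, whatever the other players do.
\end{lemma}

\begin{proof}
When she overrides, $w=w_i^{(t)}$ balances $P=(D_i^{(t-1)})^+$, so
\[
\langle P,g_i^{(t)}\rangle=\sum_{b'}\widehat v_i^{(t)}(b')\Bigl[\sum_bw(b)P(b,b')-w(b')\sum_bP(b',b)\Bigr]=0.
\]
Lemma~\ref{lem:threshold} with $V_t=(D_i^{(t)})^+$ now gives $\|(D_i^{(T)})^+\|=O(T/N+N\sqrt T)$ on every path.

Let $X:=\Gamma_i(\sum_te_{a^{(t)}})$. Then $R_i^{\sw}(T)=\sum_b\max_{b'}X(b,b')\le\sqrt{|A_i|}\,\|X^+\|$. By \eqref{eq:decomposition},
\[
X-D_i^{(T)}=\Gamma_i\Bigl(\sum_t\bigl(e_{a^{(t)}}-\mu^{(t)}\bigr)\Bigr)+\Gamma_i\Bigl(\sum_t\bigl(\mu^{(t)}-\nu_i^{(t)}\bigr)\Bigr)-M_i^{(T)}.
\]
By \eqref{eq:martingale}, the first and last terms have expected norm $O(N\sqrt T)$. The middle term has norm $O(T/N)$, because $\|p_i^{(t)}-w_i^{(t)}\|\le\sqrt2/N$. So $\E\|X^+\|=O(T/N+N\sqrt T)$, which is $O(T/N)$ since $N^4\le T$.
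\end{proof}

\subsection{No Overrides Without Defection}

\begin{lemma}\label{lem:no-override}
If all learners follow the protocol, then $\|\varphi_T(\pi)-\E[\bar k_T]\|=O(1/N)$ for every optimizer policy $\pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:martingale}, except with probability $O(N^4/T)=O(1/N)$, we have $\|M_i^{(t)}\|\le T/N$ for all $i$ and $t$. We show that on this event nobody overrides.

Nobody does in round $1$. Suppose that nobody does in rounds $1,\ldots,t$. For $\tau\le t$, the product distributions $\mu^{(\tau)}$ and $\nu_i^{(\tau)}$ arise from $k^{(\tau)}$ by changing fewer than $n$ factors, each by at most $\sqrt2/N$. Both are therefore within $2n/N$ of $k^{(\tau)}$. By \eqref{eq:decomposition}, \eqref{eq:gamma}, and Lemma~\ref{lem:containment},
\[
\|(D_i^{(t)})^+\|\le2|A|(11+2n)\frac TN+\frac TN\le16n|A|\frac TN,
\]
where the last step uses $n\ge2$. So nobody overrides in round $t+1$.

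Thus $\|\mu^{(t)}-k^{(t)}\|$ is at most $2n/N$ for all $t$ on this event, and it is at most $\sqrt2$ otherwise. Since $\varphi_T(\pi)=\E[\frac1T\sum_t\mu^{(t)}]$, the lemma follows.
\end{proof}

\subsection{Unified Guarantee}

\begin{theorem}\label{thm:unified}
The protocol has the following properties.
\begin{enumerate}
\item Every learner who follows it has $\E[R_i^{\sw}(T)]=O(T^{6/7})$, whatever the other players do.
\item If all learners follow it, they are jointly non-manipulable, with gap $O(T^{-1/(7|A|)})$.
\item If all learners follow it, $\menu_T$ is within Hausdorff distance $O(T^{-1/(7|A|)})$ of $\SNE$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Lemma~\ref{lem:regret}. For the others, recall that the simulation depends only on the optimizer's actions. Lemma~\ref{lem:containment} holds for every sequence of these actions, and a static optimizer draws them independently of the learners' play, so Lemma~\ref{lem:static} still holds as well. By Lemma~\ref{lem:no-override}, both conditions of Lemma~\ref{lem:criterion} therefore hold as in Theorem~\ref{thm:main}, with an additional error of $O(1/N)$.
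\end{proof}

\end{document}
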